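\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,natbib}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Comparing Measures of Choice Difficulty: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers, Masatlioglu, Natenzon and Raymond (2026) study three measures of how hard a binary choice is for a Bayesian decision maker: randomness, confidence and expected payoff. They show that no two of the measures determine the third, and that shifts of the signal structure toward correct choices make them move together. We give simpler proofs of both results by working with choice probabilities. The first follows from one family of two-signal experiments in which each measure is switched by its own parameter. The second follows from one inequality.
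\end{abstract}

\maketitle

\section{Introduction}

Experimenters often judge the difficulty of a decision by how inconsistently subjects choose, a practice that goes back to \cite{fechner}, or by how sure subjects are of their choices (e.g., \citealp{enke}). \cite{cmnr}, henceforth CMNR, ask whether either observation reveals how well a decision maker (DM) chooses, as measured by her expected utility. Their answer has two halves. In general, ranking two Blackwell experiments by any two of these measures does not rank them by the third (their Proposition 1). However, the measures agree when one experiment comes from the other by aligned and neutral shifts, provided, for randomness, that the initial experiment is indicative (their Proposition 2).

This paper proves both halves at full strength, under the same numbers. For the negative half, CMNR use three separate examples, with six, four and two states. We use one formula with three parameters, each of which decides one ranking whatever the values of the other two. Every comparison is strict, and holds both state by state and on average for randomness and confidence.

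For the positive half, CMNR calculate how each measure responds to a single shift, signal by signal, and then chain the comparisons. We compare only the first and last experiments. In every state, the last selects an optimal option at least as often as the first, and each of the three conclusions can be read off from this inequality.

Section \ref{sec:lit} discusses earlier work. Section \ref{sec:main} sets up the model and proves the negative result, and Section \ref{sec:suff} proves the positive one. Section \ref{sec:con} concludes. The appendix shows that the same family of experiments also gives the negative result for the Blackwell order.

\section{Literature Review}\label{sec:lit}

The model and both results are due to CMNR, whose proofs are the only earlier ones we know. Several of our ingredients also appear in their paper. They observe that an aligned shift preserves the choice made at each signal, and they use unequal stakes across states to separate payoffs from confidence. Versions of the two identities in Lemma \ref{lem:choice} occur within their proofs. In settings without ties, they relate shifts to statewise probabilities of correct choice (their Proposition 3), and they use those probabilities to compare overall confidence and randomness across choice sets (their final appendix). Our contribution is the three-parameter family, together with a direct argument for Proposition \ref{prop:pos} in which tied signals need no separate calculation. We rely on none of their results.

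Describing a Bayesian DM by her state-dependent choice probabilities is standard in revealed preference analysis; see \cite{caplinmartin} and \cite{caplindean}. The identity between Bayesian confidence and accuracy is also well known; see \cite{hangya}. Our family borrows from signal detection theory the idea of varying response bias separately from sensitivity \citep{green}.

\section{Choice Difficulty and Choice Probabilities}\label{sec:main}

\subsection{Definitions}

We follow the model of CMNR. There are two options, $x$ and $y$. We write $k$ for either one and $-k$ for the other. A state $\omega$ in the finite set $\Omega$ is a pair of utilities $(u(x,\omega),u(y,\omega))$, and the prior $\pi$ is unchanged when the two coordinates are exchanged. Let $d(\omega)=u(x,\omega)-u(y,\omega)$. Let $\Omega(k)$ be the set of states where $k$ is strictly better than $-k$, and $\hat\Omega(k)$ the set where it is weakly better, or \emph{optimal}.

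An experiment $\sigma$ gives a distribution $\sigma(\cdot|\omega)$ on a finite signal set $S$ in each state. After signal $s$, the DM forms the posterior $\pi_\sigma(\cdot|s)$ and maximizes expected utility, randomizing uniformly at ties. Her probability $c_\sigma(x|s)$ of choosing $x$ is therefore $1$, $\frac12$ or $0$ according as
\[
\Delta_\sigma(s)=\sum_\omega \pi(\omega)\sigma(s|\omega)d(\omega)
\]
is positive, zero or negative.\footnote{Signals of probability zero thus count as ties. They are omitted from sums that involve posteriors.} Let $S_\sigma(k)=\{s:c_\sigma(k|s)=1\}$. The choice probabilities and the expected payoff are
\begin{gather*}
\rho_\sigma(k|\omega)=\sum_s\sigma(s|\omega)c_\sigma(k|s),\qquad
\rho_\sigma(k)=\sum_\omega\pi(\omega)\rho_\sigma(k|\omega),\\
W(\sigma)=\sum_\omega\pi(\omega)\sum_k\rho_\sigma(k|\omega)u(k,\omega).
\end{gather*}
Confidence in $k$ is the average posterior probability that $k$ is optimal, given that it is chosen. The average is taken either within a state or across states:
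\begin{align*}
\psi_\sigma(k|\omega)&=\frac{\sum_s\sigma(s|\omega)c_\sigma(k|s)\pi_\sigma(\hat\Omega(k)|s)}{\rho_\sigma(k|\omega)},\\
\psi_\sigma(k)&=\frac{\sum_\omega\sum_s\pi(\omega)\sigma(s|\omega)c_\sigma(k|s)\pi_\sigma(\hat\Omega(k)|s)}{\rho_\sigma(k)}.
\end{align*}

\begin{defn}
For experiments $\sigma$ and $\sigma'$:
\begin{enumerate}
\item $\sigma$ is \emph{less random} than $\sigma'$ if $\max_k\rho_\sigma(k|\omega)\ge\max_k\rho_{\sigma'}(k|\omega)$ in every state, and \emph{expected-less random} if $\max_k\rho_\sigma(k)\ge\max_k\rho_{\sigma'}(k)$.
\item $\sigma$ \emph{confidence dominates} $\sigma'$ if $\psi_\sigma(k|\omega)\ge\psi_{\sigma'}(k|\omega)$ in every state, and \emph{expected confidence dominates} it if $\psi_\sigma(k)\ge\psi_{\sigma'}(k)$. Each is required for all $k$ with $\rho_\sigma(k)\rho_{\sigma'}(k)>0$.
\item $\sigma$ \emph{choice payoff dominates} $\sigma'$ if $W(\sigma)\ge W(\sigma')$.
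\end{enumerate}
\end{defn}

Like randomness, payoffs and expected confidence depend on the experiment only through $\rho_\sigma$. Split $\rho_\sigma(k)$ into the probabilities of choosing $k$ correctly and by mistake:
\[
A_\sigma(k)=\sum_{\omega\in\hat\Omega(k)}\pi(\omega)\rho_\sigma(k|\omega),\qquad
B_\sigma(k)=\sum_{\omega\notin\hat\Omega(k)}\pi(\omega)\rho_\sigma(k|\omega).
\]

\begin{lemma}\label{lem:choice}
For every experiment $\sigma$ and every $k$ with $\rho_\sigma(k)>0$,
\[
W(\sigma)=\sum_\omega\pi(\omega)\bigl[u(y,\omega)+d(\omega)\rho_\sigma(x|\omega)\bigr],
\qquad
\psi_\sigma(k)=\frac{A_\sigma(k)}{A_\sigma(k)+B_\sigma(k)}.
\]
\end{lemma}

\begin{proof}
For the first identity, substitute $\rho_\sigma(y|\omega)=1-\rho_\sigma(x|\omega)$. For the second, Bayes' rule gives
\[
\pi_\sigma(\hat\Omega(k)|s)\sum_\omega\pi(\omega)\sigma(s|\omega)=\sum_{\omega\in\hat\Omega(k)}\pi(\omega)\sigma(s|\omega).
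\]
Multiplying by $c_\sigma(k|s)$ and summing over $s$ shows that the numerator of $\psi_\sigma(k)$ is $A_\sigma(k)$.
\end{proof}

\subsection{Independence of Randomness, Confidence and Payoffs}

Write $\sigma\succ_R\sigma'$ if $\sigma$ is both less random and expected-less random than $\sigma'$, with every inequality strict. Define $\succ_C$ in the same way from the two confidence orders, and write $\sigma\succ_W\sigma'$ if $W(\sigma)>W(\sigma')$.

\begin{proposition}\label{prop:neg}
There is an environment with four states in which each of the following holds for some pair of two-signal experiments:
\begin{enumerate}
\item $\sigma\succ_R\sigma'$ and $\sigma\succ_C\sigma'$, but $\sigma'\succ_W\sigma$;
\item $\sigma\succ_R\sigma'$ and $\sigma\succ_W\sigma'$, but $\sigma'\succ_C\sigma$;
\item $\sigma\succ_C\sigma'$ and $\sigma\succ_W\sigma'$, but $\sigma'\succ_R\sigma$.
\end{enumerate}
\end{proposition}

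\begin{proof}
Take four equally likely states and two signals, $s_x$ and $s_y$. For $w>0$, consider the experiment $\sigma_{m,q,w}$ below, with all entries in $(0,1)$.
\begin{center}
\medskip
\begin{tabular}{ccccc}
\toprule
$\omega$ & $(2,0)$ & $(1,0)$ & $(0,1)$ & $(0,2)$\\
\midrule
$\sigma(s_x|\omega)$ & $m+a$ & $m+b$ & $m-b$ & $m-a$\\
\bottomrule
\end{tabular}
\qquad
$\begin{aligned} a&=w-q\\ b&=2q-w\end{aligned}$
\medskip
\end{center}
Here $a+b=q$ and $2a+b=w$. Hence $\Delta_\sigma(s_x)=w/2=-\Delta_\sigma(s_y)$, the DM chooses $k$ after $s_k$, and the table lists $\rho_\sigma(x|\omega)$. Lemma \ref{lem:choice} gives
\begin{equation}\label{eq:family}
\rho_\sigma(x)=m,\quad
\psi_\sigma(x)=\frac12+\frac{q}{4m},\quad
\psi_\sigma(y)=\frac12+\frac{q}{4(1-m)},\quad
W(\sigma)=\frac34+\frac w2.
\end{equation}
Only one signal leads to each choice, so $\psi_\sigma(k|\omega)=\psi_\sigma(k)$ in every state.

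Now let $m\in\{0.6,\,0.7\}$, $q\in\{-0.01,\,0.01\}$ and $w\in\{0.01,\,0.02\}$, so that $|a|,|b|\le0.04$. Among these eight experiments:
\begin{itemize}
\item the larger $m$ wins in $\succ_R$, since all entries lie in $[0.66,0.74]$ when $m=0.7$ and in $[0.56,0.64]$ when $m=0.6$;
\item the larger $q$ wins in $\succ_C$, since every confidence is above $\frac12$ when $q>0$ and below $\frac12$ when $q<0$;
\item the larger $w$ wins in $\succ_W$.
\end{itemize}
The parameters can be assigned independently, so all three patterns occur.
\end{proof}

Intuitively, $m$ is a bias toward $x$, which makes choice predictable without making it better. The parameter $q$ counts correct choices equally across states, as confidence does, while $w$ weights them by the stakes, as payoffs do. For instance, part (1) is witnessed by the rows $(0.70,0.71,0.69,0.70)$ for $\sigma$ and $(0.63,0.56,0.64,0.57)$ for $\sigma'$.

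\section{A Sufficient Condition on Signals}\label{sec:suff}

We now turn to the condition under which CMNR obtain agreement among the measures.

\begin{defn}
Suppose $\sigma'$ differs from $\sigma$ only in that, in one state $\omega\in\Omega(k)$, probability is moved from a signal $s$ to a signal $\hat s$. The change is an \emph{aligned shift} if $s\in S_\sigma(-k)$ and $\hat s\in S_\sigma(k)$. It is a \emph{neutral shift} if $s,\hat s\in S_\sigma(k)\cap S_{\sigma'}(k)$.
\end{defn}

\begin{defn}
An experiment $\sigma$ is \emph{indicative} if $\sigma(S_\sigma(k)|\omega)\ge\sigma(S_\sigma(-k)|\omega)$ for each $k$ and each $\omega\in\Omega(k)$.
\end{defn}

Tied signals contribute equally to the two options, so the last inequality is the same as $\rho_\sigma(k|\omega)\ge\rho_\sigma(-k|\omega)$.

\begin{proposition}\label{prop:pos}
If a sequence of aligned and neutral shifts leads from $\sigma$ to $\sigma'$, then
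\begin{enumerate}
\item $\sigma'$ choice payoff dominates $\sigma$;
\item $\sigma'$ expected confidence dominates $\sigma$;
\item $\sigma'$ is less random than $\sigma$, provided $\sigma$ is indicative.
\end{enumerate}
\end{proposition}

\begin{proof}
No shift changes the choice at any signal. A neutral shift has this property by definition, and an aligned shift moves $\Delta(s)$ and $\Delta(\hat s)$ weakly away from zero. So a shift can only move choice probability from the worse option to the better one, and
\begin{equation}\label{eq:mono}
\rho_{\sigma'}(k|\omega)\ge\rho_\sigma(k|\omega)\quad\text{whenever }\omega\in\hat\Omega(k).
\end{equation}
Applying this to $-k$ gives the reverse inequality when $\omega\notin\hat\Omega(k)$.

(1) In every state, $d(\omega)[\rho_{\sigma'}(x|\omega)-\rho_\sigma(x|\omega)]\ge0$. By Lemma \ref{lem:choice}, $W(\sigma')\ge W(\sigma)$.

(2) We have $A_{\sigma'}(k)\ge A_\sigma(k)$ and $B_{\sigma'}(k)\le B_\sigma(k)$. By Lemma \ref{lem:choice}, $\psi_{\sigma'}(k)\ge\psi_\sigma(k)$ whenever both are defined.

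(3) In each state $\omega$, some option $k$ that maximizes $\rho_\sigma(\cdot|\omega)$ is optimal: this is indicativeness if $d(\omega)\ne0$, and is automatic if $d(\omega)=0$. Then $\max_j\rho_{\sigma'}(j|\omega)\ge\rho_{\sigma'}(k|\omega)\ge\rho_\sigma(k|\omega)=\max_j\rho_\sigma(j|\omega)$.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

\subsection{Summary}
Randomness, expected confidence and payoffs are all functions of the state-dependent choice probabilities. Four states leave enough room to move the three independently. Raising the probability of a correct choice in every state moves them together, subject to indicativeness in the case of randomness.

\subsection{Assumptions}
The proof of Proposition \ref{prop:pos} does not use the symmetry of the prior, and it uses shifts only to obtain \eqref{eq:mono}. Its conclusions therefore hold, under any prior, for any two experiments that satisfy \eqref{eq:mono}. This hypothesis is strictly weaker. Exchanging the names of the two signals in $\sigma_{m,q,w}$ preserves all choice probabilities, but it changes the choice made at each signal, which no sequence of shifts can do.

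\appendix
\section{Blackwell Informativeness}

An experiment Blackwell dominates another if the second is a garbling of the first, that is, if it is obtained by passing the signal through a state-independent random map \citep{blackwell}. CMNR note in an appendix that their negative result extends to this order. The extension also follows from \eqref{eq:family}.

\begin{proposition}
In each part of Proposition \ref{prop:neg}, the pair can be chosen so that the experiment with the higher payoff also Blackwell dominates the other.
\end{proposition}

\begin{proof}
Let $\{m,m'\}=\{0.6,0.7\}$ and $q=\pm0.01$. Put $\tau=\sigma_{m,q,0.02}$ and $\tau'=\sigma_{m',q/2,0.01}$, so that $\tau\succ_W\tau'$. Passing from $\tau$ to $\tau'$ halves $a$ and $b$, so
\[
\tau'(s_x|\omega)=\tfrac12\tau(s_x|\omega)+\alpha,\qquad \alpha=m'-\tfrac m2\in\{0.25,\,0.4\}.
\]
Thus $\tau'$ is the garbling of $\tau$ that reports $s_x$ with probability $\alpha+\frac12$ after $s_x$, and with probability $\alpha$ after $s_y$.

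As before, the experiment with the larger first parameter wins in $\succ_R$. Since $2m'>m$ and $2(1-m')>1-m$, equation \eqref{eq:family} shows that every confidence is strictly closer to $\frac12$ under $\tau'$ than under $\tau$, and on the same side of it. So $\tau\succ_C\tau'$ if $q>0$, and $\tau'\succ_C\tau$ if $q<0$. The order of $m,m'$ and the sign of $q$ can be chosen independently, which gives all three patterns.
\end{proof}

\end{document}
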